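\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The $p$--adic wavelet basis from a single shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Kozyrev's theorem that the $p$--adic
wavelets form an orthonormal basis of eigenfunctions of the
Vladimirov operator. A suitable shift multiplies each wavelet by a
root of unity. This one relation yields the orthogonality of the
wavelets and their eigenvalues, for both the Fourier and the integral
definition of the operator. Completeness then reduces to a geometric
series. The correspondence with the Haar basis in $L^2({\bf R}_+)$ is
read off from the digits of a $p$--adic number.
\end{abstract}

\section{Introduction}

This note gives a short self--contained proof of the main theorem of
Kozyrev \cite[Theorem 2]{Koz}: the $p$--adic wavelets are an
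orthonormal basis in $L^2(Q_p)$ which diagonalizes the Vladimirov
operator. We also prove its companion \cite[Theorem 7]{Koz}, which for
$p=2$ identifies this basis with the Haar basis on the half--line.

The proof in \cite{Koz} evaluates a singular integral and the scalar
products of the wavelets case by case. Two other approaches have since
become standard. The first works with frequencies \cite{BB},
\cite{Ben}. One computes the Fourier transforms of the wavelets, checks
that their supports tile $Q_p\setminus\{0\}$, and applies the
Plancherel theorem and the completeness of the characters of $Z_p$.
The second works with nested partitions into discs \cite{KK},
\cite{SS}; a condensed recent version is \cite[Theorem 2.3]{Sun}. One
takes the finite Fourier basis on the maximal subdiscs of each disc,
checks orthogonality separately for equal, nested and disjoint
supports, and passes to the limit at small and at large scales. The
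eigenvalues are found from the explicit Fourier transform of a wavelet
\cite{AKS}, or by summation over the tree of discs \cite{KK},
\cite{BK}.

In the proof below, one change of variable (Lemma 1) accounts for every
cancellation. No Fourier transform and no character sum is evaluated.
The basis property is obtained without the Plancherel theorem, the
completeness of characters (even of a finite group), or a
multiresolution decomposition. The two definitions of the operator are
both treated directly, so their equivalence is not needed either. The
only sums to be computed are two geometric series.

The ingredients are known, and the contribution is the reduction of the
theorem to them. Shifts were shown to permute the wavelets up to roots
of unity in \cite{AK}. Eigenspaces of a shift and their orthogonality
were used in \cite{ES} to classify orthogonal wavelet bases. The proof
of Lemma 1 is the classical argument that a nontrivial character has
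mean zero. The completeness step is a shortened form of Kozyrev's test
of the Parseval identity on indicators of discs \cite{Koz},
\cite{Koz2}. The map used in Section 3 goes back to Monna \cite{Monna}.

We recall the notation, referring to \cite{VVZ} for background. A number
$x\in Q_p$ has a unique expansion $x=\sum_i x_ip^i$ with digits
$x_i\in\{0,\dots,p-1\}$ which vanish for all sufficiently negative $i$.
If $x_k$ is the first nonzero digit, then $|x|_p=p^{-k}$. The norm obeys
$|x+y|_p\le\max(|x|_p,|y|_p)$, with equality when $|x|_p\ne|y|_p$.
We write $\Omega(|x|_p)$ for the indicator of
$Z_p=\{x:|x|_p\le1\}$. The fractional parts $\{x\}=\sum_{i<0}x_ip^i$
serve as representatives of $Q_p/Z_p$. The character
$\chi(x)=\exp(2\pi i\{x\})$ satisfies
$$
\chi(x+y)=\chi(x)\chi(y),\qquad \chi(x)=1\iff x\in Z_p .
$$

For each $\gamma\in{\bf Z}$ the discs of radius $p^\gamma$ are the sets
$$
B_{\gamma n}=p^{-\gamma}(n+Z_p),\qquad n\in Q_p/Z_p ,
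$$
and they form a partition of $Q_p$. The Haar measure $\mu$ is invariant
under shifts, and $\mu(B_{\gamma n})=p^\gamma$. The indicators of discs
span a dense subspace of $L^2(Q_p)$, since compactly supported
continuous functions are dense and are uniformly continuous.

The Vladimirov operator has two customary definitions. With the Fourier
transform $F[f](\xi)=\int\chi(\xi x)f(x)\,d\mu(x)$, the first is
\begin{equation}\label{fourier}
D^\alpha f=F^{-1}\bigl[\,|\xi|_p^\alpha\,F[f]\,\bigr],
\qquad \alpha\in{\bf C}.
\end{equation}
The second, for $\alpha>0$, is
\begin{equation}\label{singular}
D^\alpha f(x)=c_\alpha\int
\frac{f(x)-f(y)}{|x-y|_p^{1+\alpha}}\,d\mu(y),
\qquad c_\alpha=\frac{p^\alpha-1}{1-p^{-1-\alpha}} .
\end{equation}
All integrals with respect to $\mu$ are taken over $Q_p$.

\section{Spectral analysis by a shift}

The $p$--adic wavelets are the functions
\begin{equation}\label{basis}
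\psi_{\gamma jn}(x)=p^{-\gamma/2}\chi(p^{\gamma-1}jx)\,
\Omega(|p^\gamma x-n|_p),
\end{equation}
where $\gamma\in{\bf Z}$, $j=1,\dots,p-1$ and $n\in Q_p/Z_p$. The
function $\psi_{\gamma jn}$ has modulus $p^{-\gamma/2}$ on
$B_{\gamma n}$ and vanishes elsewhere, so it is a unit vector. A shift
by $t$ with $|t|_p\le p^\gamma$ maps $B_{\gamma n}$ onto itself. Hence
for all $x\in Q_p$
\begin{equation}\label{shift}
\psi_{\gamma jn}(x+t)=\chi(p^{\gamma-1}jt)\,\psi_{\gamma jn}(x),
\qquad |t|_p\le p^\gamma .
\end{equation}
The factor equals $1$ when $|t|_p<p^\gamma$, so $\psi_{\gamma jn}$ is
constant on every disc of radius less than $p^\gamma$. For
$t=p^{-\gamma}$, which has norm $p^\gamma$, the factor equals
$\chi(j/p)$.

\bigskip

\noindent{\bf Lemma 1}.\quad{\sl Let $g$ be a bounded measurable
function such that $g(x+p^{-\gamma})=\chi(b)g(x)$ for some $b\in Q_p$
and all $x$. Then
$$
\int\psi_{\gamma jn}\,g\,d\mu=0\qquad\text{unless}\qquad b+j/p\in Z_p .
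$$}

\noindent{\it Proof}\qquad The substitution $x\mapsto x+p^{-\gamma}$
preserves the integral and multiplies the integrand by $\chi(b+j/p)$.
\hfill$\square$

\bigskip

\noindent{\bf Theorem 2} (Kozyrev).\quad{\sl The functions
(\ref{basis}) form an orthonormal basis in $L^2(Q_p)$, and
\begin{equation}\label{eigen}
D^\alpha\psi_{\gamma jn}=p^{\alpha(1-\gamma)}\psi_{\gamma jn} .
\end{equation}
This holds for the operator (\ref{fourier}) with any $\alpha\in{\bf C}$,
and for the operator (\ref{singular}) with any $\alpha>0$.}

\bigskip

\noindent{\it Proof}\qquad Write $\psi=\psi_{\gamma jn}$.

\medskip

1) {\it Orthogonality.} Let $\gamma\le\gamma'$. By (\ref{shift}),
Lemma 1 applies to $g=\overline{\psi_{\gamma'j'n'}}$ with
$b=-p^{\gamma'-\gamma-1}j'$. A nonzero scalar product of $\psi$ and
$\psi_{\gamma'j'n'}$ therefore requires
$j\equiv p^{\gamma'-\gamma}j'\pmod p$, that is, $\gamma'=\gamma$ and
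$j'=j$. The supports must also meet, so $n'=n$.

\medskip

2) {\it Completeness.} Let $1_B$ be the indicator of a disc $B$ of
radius $p^k$. For each $\gamma>k$, the disc $B$ lies in exactly one disc
$B_{\gamma n}$. The corresponding $p-1$ wavelets are constant on $B$,
with modulus $p^{-\gamma/2}$. Summing over these wavelets only, we get
$$
\sum|\langle 1_B,\psi_{\gamma jn}\rangle|^2
=(p-1)\sum_{\gamma>k}p^{2k-\gamma}=p^k=\|1_B\|^2 .
$$
This is equality in the Bessel inequality, so $1_B$ lies in the closed
span of the wavelets. Hence that span is $L^2(Q_p)$.

\medskip

3) {\it The operator (\ref{fourier}).} Apply Lemma 1 to
$g(x)=\chi(\xi x)$, with $b=p^{-\gamma}\xi$. If $F[\psi](\xi)\ne0$, then
$p^{-\gamma}\xi\in-j/p+Z_p$, and so $|\xi|_p=p^{1-\gamma}$. Thus
$|\xi|_p^\alpha F[\psi]=p^{\alpha(1-\gamma)}F[\psi]$, which is
(\ref{eigen}).

\medskip

4) {\it The operator (\ref{singular}).} Since $\psi(x)=\psi(y)$ for
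$|x-y|_p<p^\gamma$, we may replace the kernel $|x-y|_p^{-1-\alpha}$ by
$K(x-y)$, where
$$
K(t)=\max(|t|_p,p^\gamma)^{-1-\alpha} .
$$
The function $K$ is bounded, and summation over spheres gives
$$
\int K\,d\mu=p^{-\gamma\alpha}+(1-p^{-1})\sum_{k>\gamma}p^{-k\alpha}
=p^{-\gamma\alpha}\,\frac{p^\alpha-p^{-1}}{p^\alpha-1}
=\frac{p^{\alpha(1-\gamma)}}{c_\alpha} .
$$
By the strong triangle inequality $K$ has period $p^{-\gamma}$. Lemma 1
with $b=0$ therefore gives $\int\psi(y)K(x-y)\,d\mu(y)=0$. What remains
of (\ref{singular}) is
$$
D^\alpha\psi(x)=c_\alpha\,\psi(x)\int K\,d\mu
=p^{\alpha(1-\gamma)}\psi(x),
$$
and the theorem is proved.\hfill$\square$

\section{The Haar wavelet interpretation}

Let ${\bf R}_+=[0,\infty)$ and ${\bf N}=\{0,1,2,\dots\}$. The Haar
system on ${\bf R}_+$ is
\begin{equation}\label{haar}
\Psi_{\gamma m}(s)=2^{-\gamma/2}\Psi(2^{-\gamma}s-m),
\qquad \gamma\in{\bf Z},\quad m\in{\bf N},
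\end{equation}
where $\Psi=1_{[0,1/2)}-1_{[1/2,1)}$. As in \cite{Koz}, we compare it
with (\ref{basis}) by means of the map which reverses the order of the
digits:
$$
\rho:Q_p\to{\bf R}_+,\qquad
\rho\Bigl(\sum_i x_ip^i\Bigr)=\sum_i x_ip^{-i-1} .
$$
It satisfies $\rho(p^\gamma x)=p^{-\gamma}\rho(x)$, and it maps the
representatives of $Q_p/Z_p$ bijectively onto ${\bf N}$.

Let $E$ be the set of $x\in Q_p$ with $x_i=p-1$ for all large $i$. It is
countable, so $\mu(E)=0$. A nonnegative real number has exactly one
expansion in base $p$ which does not end in an infinite string of digits
$p-1$. Thus $\rho$ is a bijection of $Q_p\setminus E$ onto ${\bf R}_+$.

\bigskip

\noindent{\bf Lemma 3}.\quad{\sl For $x\notin E$,
\begin{equation}\label{discs}
x\in B_{\gamma n}\iff p^{-\gamma}\rho(x)-\rho(n)\in[0,1) .
\end{equation}
The map $\rho$ carries $\mu$ to the Lebesgue measure, and
$\rho^*f=f\circ\rho$ is a unitary operator from $L^2({\bf R}_+)$ onto
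$L^2(Q_p)$.}

\bigskip

\noindent{\it Proof}\qquad For $x\notin E$ the integer part of
$p^{-\gamma}\rho(x)=\rho(p^\gamma x)$ is $\rho(\{p^\gamma x\})$. It equals
$\rho(n)$ exactly when $\{p^\gamma x\}=n$, which proves (\ref{discs}).

Our bijection therefore matches the sets $B_{\gamma n}\setminus E$ with
the intervals $[p^\gamma m,p^\gamma(m+1))$, $m\in{\bf N}$, and matching
sets have the same measure $p^\gamma$. Each of these two countable
families covers its space, generates its Borel sets, and is closed under
nonempty intersections of two members. By the uniqueness theorem for
measures, the bijection is an isomorphism of measure spaces. Hence
$\rho^*$ is unitary.\hfill$\square$

\bigskip

\noindent{\bf Theorem 4} (Kozyrev).\quad{\sl Let $p=2$. The unitary
operator $\rho^*$ takes the Haar system (\ref{haar}) onto the basis
(\ref{basis}), up to factors of modulus one:
\begin{equation}\label{match}
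\rho^*\Psi_{\gamma\rho(n)}=\chi(-n/2)\,\psi_{\gamma1n} .
\end{equation}}

\noindent{\bf Remark}.\quad The factor $\chi(-n/2)=e^{-\pi in}$ is
written as $(-1)^n$ in \cite[Theorem 7]{Koz}; note that $n$ is a dyadic
fraction.

\bigskip

\noindent{\it Proof}\qquad Let $x\notin E$. By (\ref{discs}), both sides
of (\ref{match}) vanish at $x$ unless $2^\gamma x=n+z$ with $z\in Z_2$.
In that case $z\notin E$, and $2^{-\gamma}\rho(x)-\rho(n)=\rho(z)$ is a
number in $[0,1)$ whose first binary digit is $z_0$. Therefore
$$
\Psi\bigl(2^{-\gamma}\rho(x)-\rho(n)\bigr)=(-1)^{z_0}=\chi(z/2)
=\chi(-n/2)\,\chi(2^{\gamma-1}x) .
$$
Multiplication by $2^{-\gamma/2}$ gives (\ref{match}).\hfill$\square$

\bigskip

The classical fact that (\ref{haar}) is an orthonormal basis in
$L^2({\bf R}_+)$ was not used above, and it follows from Theorems 2
and 4. These theorems also show that, for $p=2$, the transported operator
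$(\rho^*)^{-1}D^\alpha\rho^*$ multiplies $\Psi_{\gamma m}$ by
$2^{\alpha(1-\gamma)}$. The Haar expansion of a function is thus its
expansion in eigenfunctions of this operator.

\end{document}
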